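\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}
\title{Exact Error--Erasure Exponents of the Gaussian Channel\\
via the Second Nearest Codeword}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forney's exponents for decoding with an erasure option are obtained by random coding. We prove a matching converse, valid for all codes, on the Gaussian channel with signal--to--noise ratio $S$. (i) When $S$ is below an absolute constant, the entire tradeoff between erasures and undetected errors is determined exactly, at all rates from $O(S^2\ln(1/S))$ up to the capacity, which is about $S/2$. The lower limit is within a logarithmic factor of a rate below which random coding is known to be suboptimal. (ii) For every $S$, the tradeoff is determined at all rates above the critical rate, for all thresholds below an absolute constant. (iii) The reliability function with decision feedback equals $S-\sqrt{S(1+S)(1-e^{-2R})}$ on an interval of rates $R$ ending at capacity, and for small $S$ this interval extends down to $e^{-c/S}$. These results follow from a geometric theorem: in a range of noise levels, every spherical code has an incorrect codeword as close to the channel output as a random code does.

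\vspace{0.25cm}
\noindent
{\bf Index Terms:} erasure, undetected error, decision feedback, error exponent, converse, spherical code.
\end{abstract}

\section{Introduction}

A decoder that may refuse to decide can trade erasures against undetected errors. Forney \cite{Forney} showed that the best rule accepts a message when its likelihood exceeds $e^{nT}$ times the sum of all other likelihoods, where $n$ is the block length and $T\ge0$ is a threshold. By random coding at rate $R$, he obtained an exponent $E_1(R,T)$ for the probability of not decoding correctly, and the exponent $E_1(R,T)+T$ for the probability of undetected error. Raising $T$ until $E_1$ vanishes, and retransmitting after each erasure, gives his decision feedback exponent.

Merhav \cite{Merhav} reanalyzed the ensemble by means of distance enumerators, and found evidence that Forney's bound is tight for the average code. Exact ensemble exponents were later derived in \cite{SM,HWM}, and better ensembles were found for some channels \cite{TG}. For Gaussian noise, Viterbi \cite{Viterbi} obtained tight bounds for orthogonal signals, and Barg \cite{Barg} obtained achievable exponents for spherical codes.

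Behind these works lies the question of whether some other code does better. For $T=0$, the sphere--packing bound answers it above the critical rate \cite{Shannon}, and distance distribution bounds answer it on part of the range below \cite{BM,BL}. For $T>0$ there are converses that allow full feedback \cite{Burnashev,NZ}, but we know of no published converse that matches Forney's exponents on a Gaussian channel of finite bandwidth. This paper supplies one.

The obstacle is easy to describe. One has to show that an incorrect codeword lies close to the output, at a noise level at which the code can still be decoded. At such a level the outputs fill an exponentially small part of the space, so a volume argument does not suffice. Nor does it suffice to count the neighbors of the transmitted word, since they might be bunched in a few directions and miss almost every noise vector.

Our proof attaches to each codeword the set of noise vectors for which no competitor is close, and replaces its indicator by a polynomial of low degree. An almost--orthogonality inequality shows that these polynomials are small near the competitors. A positive definite kernel then shows that they cannot all be that small, unless the rate is at most that of a random code.

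Several ingredients have precedents. Positive definite kernels, and the passage to a spherical cap in the manner of Elias and Bassalygo, are classical in packing bounds \cite{KL}. Matrix--valued kernels were used by Bachoc and Vallentin \cite{BV}. Spaces of functions that move with the codeword underlie the recent improvements of the linear programming bounds by OpenAI and by Alrabiah and Guruswami \cite{AG}; see \cite{Barg26}. Lemma 2 below follows the principle of the large sieve \cite{Montgomery}, and the induction in Lemma 3 is a matrix version of one used by Heilmann and Lieb \cite{HL}.

Section 2 fixes the notation. Section 3 states and discusses the results. Section 4 reduces them to the geometric theorem, and proves that theorem, first for weak correlations and then in general. The proofs of three lemmas are deferred to the Appendix.

\section{Notation and Preliminaries}

We write $a_n\doteq b_n$ if $a_n=b_ne^{o(n)}$, and
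\[
I(b)=-\tfrac12\ln(1-b^2),\qquad b_R=\sqrt{1-e^{-2R}},
\]
so that $I(b_R)=R$. Let $t$ be one coordinate of a uniformly distributed unit vector in $\mathbb{R}^n$. Its density is proportional to $(1-t^2)^{(n-3)/2}$. Hence, for $0\le b<1$, both $\Pr\{t\ge b\}$ and $\Pr\{|t-b|\le1/n\}$ are $\doteq e^{-nI(b)}$. Also, $\bE e^{ut}\le e^{u^2/2n}$ for all real $u$.

The channel is $Y=X+Z$ with $Z$ standard normal in $\mathbb{R}^n$. A code of rate $R$ has $M=\lceil e^{nR}\rceil$ equiprobable codewords, each of energy at most $nS$. The capacity is $C=\frac12\ln(1+S)$. Let $P_i$ be the output density under message $i$. A decoder is a family of disjoint regions $\calR_1,\dots,\calR_M$, outside which it erases. The event $\calE_1$ of not decoding correctly and the event $\calE_2$ of undetected error have probabilities
\begin{equation}\label{probs}
\Pr\{\calE_1\}=\frac1M\sum_i\int_{\calR_i^c}P_i,\qquad
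\Pr\{\calE_2\}=\frac1M\sum_i\int_{\calR_i}\sum_{j\ne i}P_j .
\end{equation}
Therefore
\begin{equation}\label{lagr}
\Pr\{\calE_1\}+e^{nT}\Pr\{\calE_2\}\ \ge\ \frac1M\sum_i\int\min\Big\{P_i,\ e^{nT}\sum_{j\ne i}P_j\Big\},
\end{equation}
with equality for Forney's decoder. Let $\Gamma_n(R,T)$ be the infimum of the left side over all codes of rate $R$ and all decoders.

A {\it stop--feedback code} (cf.\ \cite{PPV}) of length $N$ and rate $R$ has $\lceil e^{NR}\rceil$ infinite codewords. The first $n$ letters of each have energy at most $nS$, for every $n\ge N$. The receiver decides at a stopping time of mean at most $N$, and the error exponent is normalized by $N$.

A {\it spherical code} $\calC$ is a list $x_1,\dots,x_M$ of unit vectors in $\mathbb{R}^n$. We put $t_{ij}=\ip{x_i}{x_j}$ and $e_{ij}=(x_j-t_{ij}x_i)/\sqrt{1-t_{ij}^2}$. For a unit vector $x$, let
\[
Y_a(x)=ax+\sqrt{1-a^2}\,\Omega,
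\]
where $\Omega$ is uniform on the unit sphere of $x^\perp$. The probability that a competitor has correlation at least $b$ with this noisy codeword is
\[
\pi(\calC;a,b)=\frac1M\sum_i\Pr\Big\{\max_{j\ne i}\ip{Y_a(x_i)}{x_j}\ge b\Big\}.
\]

On any Euclidean space, $\gamma$ is the standard Gaussian measure, and $\|\cdot\|$ is the norm of $L^2(\gamma)$. Inner products of vectors are extended bilinearly to complex vectors, while $|\cdot|$ is the Hermitian length. The Taylor coefficients in $\xi$ of
\[
\chi_\xi(z)=\exp\{\ip{\xi}{z}-\tfrac12\ip{\xi}{\xi}\}
\]
are the Hermite polynomials, and $\int\chi_\xi\chi_{\xi'}d\gamma=e^{\ip{\xi}{\xi'}}$. The operator $U_\theta$ multiplies the Hermite component of degree $k$ by $\theta^k$, so $U_\theta\chi_\xi=\chi_{\theta\xi}$. The {\it symbol} of a bilinear form $B$ on polynomials is the formal power series $B(\chi_\xi,\chi_{\xi'})$. Every power series in $(\xi,\xi')$ is the symbol of exactly one form.

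\section{Main Results}

We first write down Forney's exponent for the spherical ensemble. Let $a_S=\sqrt{S/(1+S)}$. For $0<b\le a\le a_S$, consider the equations
\begin{equation}\label{param}
r^2-b\sqrt S\,r=\frac{1-ab}{1-a^2}\quad(r>0),\qquad T=r\sqrt S\,(a-b).
\end{equation}
As $a$ grows from $b$ to $a_S$, $r$ grows to $\sqrt{1+S}$, and $T$ grows from $0$ to $S-b\sqrt{S(1+S)}$. Thus $a$ and $r$ are continuous functions of $(b,T)$, and so are
\[
s=1-\frac{a}{(1-a^2)r\sqrt S},\qquad \sigma=\frac{b}{(1-b^2)r\sqrt S},\qquad \rho=\frac s\sigma .
\]
It follows from (\ref{param}) that $s\ge0$, with equality if and only if $a=a_S$. Also $\sigma\le1-s$, because $b\le a$. Define
\[
E_f(R)=S-b_R\sqrt{S(1+S)} .
\]
Given $0<R<C$ and $0\le T\le E_f(R)$, choose the smallest $b\ge b_R$ for which $\rho\le1$. It exists, since $\rho=0$ at $b=(S-T)/\sqrt{S(1+S)}$. Either $b=b_R$ or $\rho=1$. With this choice, put
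\begin{equation}\label{E1}
E_1(R,T)=D+I(b)-R,\qquad D=\tfrac12\left[r^2-2ar\sqrt S+S-1-\ln\big(r^2(1-a^2)\big)\right].
\end{equation}
For $T=0$ this is Shannon's random coding exponent. The critical rate $R_{\rm cr}$ is the value of $I(b)$ at which $\rho=1$ when $T=0$.

Call a pair $0<b\le a<1$ {\it admissible} if
\begin{equation}\label{adm}
\frac{a-b}{1-b^2}\,\sqrt{\ln(2/b)}<c_0 .
\end{equation}
There are absolute constants $c_0>0$ and $c>0$ for which the following three theorems hold.

\begin{theorem}
Let $0<R<C$ and $0\le T\le E_f(R)$, and let $a,b$ be as in (\ref{E1}). If $(ab/b_R,\,b_R)$ is admissible, then
\[
\lim_{n\to\infty}-\frac1n\ln\Gamma_n(R,T)=E_1(R,T).
\]
The condition is satisfied in each of the following cases:
\begin{itemize}
\item[(i)] $S\le c$, $R\ge c^{-1}S^2\ln(1/S)$, and $T\in[0,E_f(R)]$ is arbitrary;
\item[(ii)] $S$ is arbitrary, $R\ge R_{\rm cr}$, and $T\le c$.
\end{itemize}
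\end{theorem}

In particular, the exponents $E_1$ and $E_1+T$ are achievable together, and no sequence of codes improves both.

\begin{theorem}
Let $0<R<C$, with $(a_S,b_R)$ admissible. The largest exponent of $\Pr\{\calE_2\}$, over sequences of codes of rate $R$ with $\limsup\Pr\{\calE_1\}<1$, is $E_f(R)$. It is attained with $\Pr\{\calE_1\}\to0$. The largest error exponent of stop--feedback codes of rate $R$ is also $E_f(R)$. The condition is satisfied if $S\le c$ and $R\ge e^{-c/S}$, and, for arbitrary $S$, if $R\ge R_{\rm cr}$ and $E_f(R)\le c$.
\end{theorem}

\begin{theorem}
Let $\calC_n$ be spherical codes with $\frac1n\ln|\calC_n|\to R>0$. Let $b_R\le b\le a<1$, with $(ab/b_R,\,b_R)$ admissible, and let $\Delta>0$. Then
\[
\pi(\calC_n;a,b-\Delta)\ge e^{-n[I(b)-R]-o(n)} .
\]
If $b=b_R$, then moreover $\pi(\calC_n;a,b_R-\Delta)\to1$.
\end{theorem}

Theorem 3 is sharp, since the union bound gives $\bE\pi(\calC_n;a,b)\le e^{-n[I(b)-R]+o(n)}$ for a random code. The range of rates in Theorem 1(i) is sharp up to its logarithmic factor, since at $T=0$ expurgation beats random coding below a rate asymptotic to $S^2/32$ \cite[Sec.~7.4]{Gallager}.

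Removing (\ref{adm}) altogether would require a major advance. At $a=1$, the last assertion of Theorem 3 would say that the Chabauty--Shannon--Wyner bound for spherical codes is tight, which is a well--known open problem.

The constants produced by our proof are small, and we have not evaluated them. Large thresholds at high $S$, the list case $T<0$, and discrete channels are not covered here.

\section{Derivation of the Results}

\subsection{Background and reduction to Theorem 3}

{\it Achievability.} This is Forney's argument, which we include to identify (\ref{E1}). Draw the codewords independently and uniformly on the sphere of radius $\sqrt{nS}$. In (\ref{lagr}), use $\min\{1,u\}\le u^s$, then $(\sum u_j)^\sigma\le\sum u_j^\sigma$, and then Jensen's inequality for the power $\rho\le1$. This gives
\[
\Gamma_n\le e^{nsT}\,\bE\Big\{e^{-s\ip XY}\big(M\,\bE_{X'}e^{\sigma\ip{X'}{Y}}\big)^\rho\Big\},
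\]
where $X'$ is an independent codeword. The inequality $\ln(1-t^2)\le\ln(1-b^2)+\frac{b^2-t^2}{1-b^2}$ bounds the density of $t$ by a Gaussian function. Hence, uniformly in $y$,
\[
\bE e^{\sigma\ip{X'}{y}}\le\exp\Big\{-nI(b)+\frac{b^2}{2(1-b^2)}\Big(n+\frac{|y|^2}{r^2}\Big)+o(n)\Big\}.
\]
Since $b=b_R$ or $\rho=1$, we get $\Gamma_n\le e^{-n[I(b)-R]+o(n)}\,\bE e^{\psi(Y)}$, where $X$ may be held fixed and
\[
\psi(y)=s\Big[nT-\ip Xy+\frac{b\sqrt S}{2r}(nr^2+|y|^2)\Big].
\]
By (\ref{param}), tilting the law of $Y$ by $e^\psi$ gives the normal law with mean $arX/\sqrt S$ and variance $r^2(1-a^2)$ per coordinate. Under this law $\psi$ has mean zero, and its divergence from the channel law is $nD$. So $\bE e^{\psi(Y)}=e^{-nD}$, and $\Gamma_n\le e^{-nE_1+o(n)}$.

For $T<E_f(R)$ we have $E_1>0$. Letting $T$ tend to $E_f(R)$ slowly gives the block codes of Theorem 2. For stop feedback, repeat such a codeword until it is accepted, leaving one silent block after the first transmission to respect the energy constraint. The mean length is $n(1+o(1))$.

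{\it Converse part of Theorem 1.} By adding one coordinate, we may assume that the codewords are $\sqrt{nS}\,x_i$ with $|x_i|=1$. Under message $i$, consider the event that $|Y|/\sqrt n$ and $\ip{Y}{x_i}/|Y|$ are within $1/n$ of $r$ and $a$, respectively. Its probability is $\doteq e^{-nD}$. Given this event, $Y/|Y|$ can be coupled to $Y_a(x_i)$ within distance $o(1)$. If $\ip{Y_a(x_i)}{x_j}\ge b-\Delta$, then by (\ref{param}),
\[
e^{nT}P_j(Y)/P_i(Y)\ge e^{-nr\sqrt S\Delta-o(n)} .
\]
So the right side of (\ref{lagr}) is at least $e^{-n(D+r\sqrt S\Delta)-o(n)}\pi(\calC_n;a,b-\Delta)$. Apply Theorem 3 and let $\Delta\to0$.

{\it Converse part of Theorem 2.} The same two statistics converge in probability to $\sqrt{1+S}$ and $a_S$. Apply Theorem 3 with $a=a_S$ and $b=b_R$. For every $\Delta>0$, with probability tending to one, some $j\ne i$ has $P_j(Y)\ge e^{-n(E_f(R)+\Delta)}P_i(Y)$. Then (\ref{probs}) gives
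\[
\Pr\{\calE_2\}\ge\big(1-\Pr\{\calE_1\}-o(1)\big)\,e^{-n(E_f(R)+\Delta)} .
\]
Given stop--feedback codes with vanishing error probability, declare an erasure if no decision is made by time $\lceil(1+\Delta)N\rceil$. By Markov's inequality, the resulting block codes have $\limsup\Pr\{\calE_1\}<1$. Admissibility is an open condition, so for small $\Delta$ the error exponent is at most $(1+\Delta)E_f(R/(1+\Delta))$. Let $\Delta\to0$.

The explicit ranges in Theorems 1 and 2 are checked in the Appendix.

\subsection{Weak correlations}

Call a spherical code {\it $(a,b)$--separated} if, for every $i$,
\[
\Pr\{\ip{Y_a(x_i)}{x_j}<b\ \mbox{ for all }j\ne i\}\ge\tfrac12 .
\]
Subcodes inherit this property.

\begin{proposition}
There is an absolute constant $c_1\in(0,1/3)$ such that, if $a,b>0$, $b/a\le c_1$ and $a^2\ln(a/b)\le c_1$, then every $(a,b)$--separated code in $\mathbb{R}^n$ has $M\le e^{nI(b)+o(n)}$.
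\end{proposition}

Throughout this subsection, $\lambda=b/a$, $\eta=\sqrt\lambda$ and $\delta=10^{-4}$. For a function $\phi$ on a Euclidean space and a unit vector $e$ in that space, let
\[
\phi^{e,h}=U_{\sqrt\eta}\,[\phi(he+\cdot\,)] .
\]
This is a function on $e^\perp$, namely a smoothed restriction of $\phi$ to a hyperplane. We shall use three lemmas.

\begin{lemma}
Let $\mu,\mu'$ be complex vectors and $H$ a complex matrix of operator norm at most $1/2$. The form $B$ with symbol $\exp\{\ip\mu\xi+\ip{\mu'}{\xi'}+\ip{\xi}{H\xi'}\}$ satisfies $|B(\phi,\phi')|\le e^{|\mu|^2+|\mu'|^2}\|\phi\|\,\|\phi'\|$.
\end{lemma}

\begin{lemma}
Let $\eta\le1/28$. Let $e_1,\dots,e_N$ be unit vectors with $|\ip{e_j}{e_l}|\le3\eta$ for $j\ne l$. Let $\calI_j$ be intervals, and put $w_j=\int_{\calI_j}e^{14\eta h^2}\gamma(dh)$. If $\phi\in L^2(\gamma)$ has no Hermite component of degree at most $J$, then
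\[
\sum_j\int_{\calI_j}\|\phi^{e_j,h}\|^2\gamma(dh)\le\Big(1+2^{1-J}\sum_jw_j\Big)\|\phi\|^2 .
\]
\end{lemma}

\begin{lemma}
Let $\Phi(G)$ be holomorphic, with real Taylor coefficients, near the set of complex $2\times2$ matrices whose entries have modulus at most $m/4$. Suppose that $|\Phi|\le m$ on this set, $\Phi(0)=0$, $\Phi(G^{\sf T})=\Phi(G)$, and the matrix $\nabla\Phi(0)$ has eigenvalues at least $1/2$. Then, for $k\le\delta m$, the matrix
\[
W_k[\mathbf i,\mathbf j]=\frac{\partial^ke^\Phi}{\partial G_{i_1j_1}\cdots\partial G_{i_kj_k}}(0),\qquad \mathbf i,\mathbf j\in\{1,2\}^k,
\]
is positive semidefinite.
\end{lemma}

\noindent{\it Proof of Proposition 1.} Let $\epsilon$ be a sufficiently small absolute constant. Choose $c_1$ so small that $\eta\ln^2(1/\lambda)\le\epsilon^2$ and $a^2\ln(1/\lambda)\le\epsilon^2$. The constants in $O(\cdot)$ are absolute and do not depend on $\epsilon$. The length $n$ is large in terms of $a$ and $b$. Put
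\[
\kappa^2=\frac{n(1-a^2b^2)}{(1-a^2)(1-b^2)},\qquad \alpha=a\kappa,\qquad\beta=b\kappa,\qquad r_0^2=(1-a^2)\kappa^2,
\]
\[
h(t)=\frac{\beta-\alpha t}{\sqrt{1-t^2}},\qquad t_*=ab,\qquad h_*=h(t_*),\qquad\omega=\frac{nab}{1-a^2b^2}.
\]
The function $h$ is decreasing. Direct calculation gives
\begin{equation}\label{ids}
h_*^2=r_0^2-n\le\beta^2,\qquad h_*h'(t_*)=-\omega,\qquad \tfrac12\alpha\beta\le\omega\le\alpha\beta,
\end{equation}
and $(1-O(a^2))\beta^2/2\le nI(b)<\beta^2/2$. Let $m$ be the largest even integer not exceeding $\epsilon\beta^2/\ln(1/\lambda)$. Then
\[
m\le\epsilon\beta^2,\qquad a^2\beta^2=O(\epsilon m),\qquad\eta\beta^2\ln(1/\lambda)=O(\epsilon m),\qquad\omega/m\le\lambda^{-2}.
\]
We write $v=\omega t/m$. In particular, $v_*=\omega t_*/m=O(\epsilon)$.

\medskip
\noindent{\it Step 1: the inner products of the code.}
Separation forces $t_{ij}\le\lambda$ for $i\ne j$, because $\ip\Omega{x_j}$ is symmetric. If $k$ codewords have $t_{ij}<-2\eta$ for the same $i$, the squared length of their sum is at least $4\lambda k^2$ and at most $k+\lambda k^2$. So $k\le1/(3\lambda)$. After passing greedily to a subcode of size at least $\lambda M$, we may therefore assume that $-2\eta\le t_{ij}\le\lambda$. Then $|\ip{e_{ij}}{e_{il}}|\le3\eta$ for distinct $i,j,l$. We may also assume that
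\[
e^{nI(b)}\le M\le e^{\beta^2/2}.
\]
Indeed, smaller codes need no proof, and larger ones can be shrunk, since $\beta^2/2n$ is a constant exceeding $I(b)$.

Separation says that the set
\[
\calD_i=\{z\in x_i^\perp:\ \ip z{e_{ij}}<h(t_{ij})\mbox{ for all }j\ne i\}
\]
contains at least half of the sphere of radius $r_0$. As $h(t_{ij})\ge0$, it contains at least half of every smaller sphere too. In particular, $\gamma(\calD_i)\ge1/4$.

Let $N_i(t)$ be the number of $j\ne i$ with $t_{ij}\ge t$, where $0\le t\le\lambda$. Slepian's inequality \cite{Slepian} states that raising the correlations of jointly normal standard variables raises the probability that all lie below a given level. Raise those of the $\ip z{e_{ij}}$ to $3\eta$. The variables then become $\sqrt{3\eta}\,Z_0+\sqrt{1-3\eta}\,Z_j$, with independent standard normal $Z_j$. Hence
\[
\tfrac14\le\Pr\{Z_0<-2\}+\Pr\big\{Z_1<(h(t)+1)/\sqrt{1-3\eta}\big\}^{N_i(t)},
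\]
which gives
\begin{equation}\label{count}
N_i(t)\le\exp\{\tfrac12(\beta-\alpha t)^2+O(\eta\beta^2)\}.
\end{equation}

Let $\bE_c$ denote the average over all $M^2$ pairs $(x,x')$ of codewords. Let $\bE_u$ denote the average over independent uniform unit vectors $x,x'$. In both cases $t=\ip x{x'}$. We claim that, for both averages,
\begin{equation}\label{moment}
\bE\,P(|v|)\le e^{(\delta^2/2+O(\epsilon))m},\qquad\mbox{where }P(v)=(1+(1+\delta)v)^m .
\end{equation}
For $\bE_u$, the left side is at most $\bE_ue^{2\omega|t|}\le2e^{2\omega^2/n}=e^{O(\epsilon m)}$.

For $\bE_c$, first replace $|v|$ by its positive part $v_+$. The diagonal pairs contribute at most $e^{O(\epsilon\beta^2)}/M\le1$. By (\ref{count}), for $0\le t\le\lambda$,
\[
N_i(t)/M\le\exp\{-mv\max(\tfrac12,1-\epsilon v)+O(\epsilon m)\}.
\]
Now $\ln(1+(1+\delta)v)$ is at most $v+\delta^2/2$ for all $v\ge0$, and at most $v/2$ for $v\ge4$. Summing over intervals of $t$ of length $1/n$ gives the claimed bound for $\bE_cP(v_+)$.

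To include negative values, let $\tilde P(v)=P_{\rm odd}(v)+mvP_{\rm even}(v)$, formed from the odd and even parts of $P$. This polynomial is odd and has nonnegative coefficients. Since $\bE_ct^k=|M^{-1}\sum_ix_i^{\otimes k}|^2\ge0$, we have $\bE_c\tilde P(|v|)\le2\bE_c\tilde P(v_+)$. Finally, $P(|v|)\le P(1/m)+\tilde P(|v|)$ and $\tilde P(v_+)\le(1+\omega)P(v_+)$. This proves (\ref{moment}).

\medskip
\noindent{\it Step 2: polynomials that are small near the competitors.}
On any hyperplane $x^\perp$, let $\bar\nu$ be the indicator of the shell $r_0^2-n^{2/3}\le|z|^2\le r_0^2$. By the chi--square density and (\ref{ids}),
\begin{equation}\label{shell}
\|\bar\nu\|^2\doteq e^{-h_*^2/2}\Big(\frac{1-a^2b^2}{1-b^2}\Big)^{n/2}.
\end{equation}
On $x_i^\perp$, define $\nu_i(z)$ as $\bar\nu(z)1\{z\in\calD_i\}$ divided by the fraction of the sphere of radius $|z|$ that lies in $\calD_i$. Then $\|\nu_i\|^2\le2\|\bar\nu\|^2$, and the rotational average of $\nu_i$ is $\bar\nu$.

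Let $J=\lceil c_2\eta\beta^2\rceil$, with $c_2$ a large absolute constant. Let $\ell_i$ and $\bar\ell$ be the projections of $\nu_i$ and $\bar\nu$ on the polynomials of degree at most $J$. The rotational average of $\ell_i$ is $\bar\ell$.

Let $\beta'$ be uniform on $[\beta,\beta+1/n]$, and put $\tilde h(t)=(\beta'-\alpha t)/\sqrt{1-t^2}$. Let $\calI(t)$ be the range of $\tilde h(t)$, and define
\[
\calA(\phi,e,t)=\bE_{\beta'}\|\phi^{e,\tilde h(t)}\|^2 .
\]
For $|t|\le1/4$, the Gaussian density varies by a factor $1+o(1)$ on $\calI(t)$.

Apply Lemma 2 to $\nu_i-\ell_i$, with the vectors $e_{ij}$ and the intervals $\calI(t_{ij})$. Here
\[
w_j\le\exp\{-(\tfrac12-14\eta)(\beta-\alpha t_{ij})^2\}.
\]
Use (\ref{count}) for $t_{ij}\ge0$, and $M\le e^{\beta^2/2}$ for $t_{ij}<0$. This gives $\sum_jw_j\le e^{O(\eta\beta^2)}\le2^{J-1}$ when $c_2$ is large. The function $\nu_i$ vanishes on all the hyperplanes involved, so
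\begin{equation}\label{small}
\sum_{j\ne i}e^{-h(t_{ij})^2/2}\calA(\ell_i,e_{ij},t_{ij})\le O(n)\,\|\bar\nu\|^2 .
\end{equation}

In contrast, for every unit vector $e$,
\begin{equation}\label{large}
\calA(\bar\ell,e,t)\ge1/10\qquad\mbox{if }|t-t_*|\le1/n .
\end{equation}
To see this, note that $\tilde h(t)^2=r_0^2-n+O(1)$ for such $t$. So $\bar\nu^{e,\tilde h(t)}$ has mean $\frac12+o(1)$, and it suffices to show that $\calA(\bar\nu-\bar\ell,e,t)\to0$. This quantity does not depend on $e$. Since $\beta^2\le n\lambda^2$, random choice produces $N=\lceil e^{\beta^2}\rceil$ unit vectors with inner products at most $3\eta$ in modulus. Lemma 2 for these vectors bounds the quantity by
\[
(1+o(1))\Big[\frac1{N\gamma(\calI(t))}+2^{1-J}e^{15\eta\beta^2}\Big],
\]
which tends to zero.

\medskip
\noindent{\it Step 3: a kernel whose part of low degree is positive definite.}
Let $f(t)=(1+v-v_*)^m\ge0$. Then
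\begin{equation}\label{tangent}
f(t)\le e^{(h_*^2-h(t)^2)/2}\qquad\mbox{if }|v|\le\tfrac12 .
\end{equation}
Indeed, with $u=v-v_*$, we have $\ln f\le mu-mu^2/4$. On the other hand, $(h^2)''=O(\alpha^2)$ in this range, so (\ref{ids}) gives $(h_*^2-h(t)^2)/2\ge mu-O(\epsilon)mu^2$.

Let $x'\ne\pm x$ be unit vectors, and put $e=(x'-tx)/\sqrt{1-t^2}$ and $e'=(x-tx')/\sqrt{1-t^2}$. For polynomials $\phi$ on $x^\perp$ and $\phi'$ on $x'^\perp$, define
\begin{equation}\label{kernel}
K(x,\phi;x',\phi')=f(t)\int_{\{x,x'\}^\perp}\phi^{e,\tilde h(t)}\,(\phi')^{e',\tilde h(t)}\,d\gamma .
\end{equation}
For $\xi\perp x$ and $\xi'\perp x'$, write $p=\ip\xi{x'}$, $q=\ip x{\xi'}$ and $w=\ip\xi{\xi'}$. The projections of $\xi$ and $\xi'$ on $\{x,x'\}^\perp$ have inner product $w+tpq/(1-t^2)$. Hence the symbol of $K$ is
\begin{equation}\label{symbol}
F(t,p,q,w)=f(t)\exp\Big\{\eta w+\frac{(\beta'-\alpha t)(p+q)-\frac12(p^2+q^2)+\eta tpq}{1-t^2}\Big\}.
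\end{equation}
Let $F_k$ be the homogeneous part of degree $k$ of $F$ in these four variables. Let $K_k$ be the form with symbol $F_k$, which makes sense for $x'=\pm x$ too. Put $K^{\rm low}=\sum_{k\le\delta m}K_k$.

From now on, $\bE_c$ evaluates forms at $(x_i,\ell_i;x_j,\ell_j)$, $\bE_u$ evaluates them at $(x,\bar\ell;x',\bar\ell)$, and both include the average over $\beta'$. We claim that
\begin{equation}\label{psd}
\bE_cK^{\rm low}\ge\bE_uK^{\rm low}.
\end{equation}
Fix $\beta'$, and let $\omega'=\omega/(1-v_*)$. Put $y_1=\sqrt{\omega'}\,x$ and $y_2=\sqrt\eta\,\xi$, and define $y_1',y_2'$ likewise. Their inner products form the matrix
\[
G=\begin{pmatrix}\omega't&\sqrt{\omega'\eta}\,q\\ \sqrt{\omega'\eta}\,p&\eta w\end{pmatrix}.
\]
The function $\Phi(G)=\ln[F/f(0)]$ is the sum of $m\ln(1+G_{11}/m)$, $G_{22}$, and the fraction in (\ref{symbol}). Note that $\omega'\eta\ge\beta^2/(2\eta)$. When all entries of $G$ have modulus at most $m/4$, we have $|\alpha t|\le\epsilon\beta$ and $|p|,|q|\le\sqrt\eta\,m/\beta$. The fraction is then $O(\sqrt\eta\,m)$, so $|\Phi|\le m$. The matrix $\nabla\Phi(0)$ has unit diagonal, and its other entries are $\beta'/\sqrt{\omega'\eta}=O(\sqrt\eta)$. Thus Lemma 3 applies, and for $k\le\delta m$,
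\[
F_k=\frac{f(0)}{k!}\sum_{\mathbf i,\mathbf j}W_k[\mathbf i,\mathbf j]\,
\ip{y_{i_1}\otimes\cdots\otimes y_{i_k}}{y'_{j_1}\otimes\cdots\otimes y'_{j_k}}
\]
with $W_k$ positive semidefinite. Taking the square root of $W_k$, and then Taylor coefficients in $\xi$ and $\xi'$, we obtain
\[
K^{\rm low}(x,\phi;x',\phi')=\ip{\Psi(x,\phi)}{\Psi(x',\phi')} .
\]
Here $\Psi$ takes values in a direct sum of tensor powers of $\mathbb{R}^n$. It is linear in $\phi$, and it commutes with the action of the orthogonal group. The average of $\Psi(x_i,\ell_i)$ over this group is therefore $\bE_x\Psi(x,\bar\ell)$ with $x$ uniform, for every $i$. Group averaging does not increase the length of $M^{-1}\sum_i\Psi(x_i,\ell_i)$. This is (\ref{psd}).

\medskip
\noindent{\it Step 4: removing the truncation.}
For fixed polynomials, $K^{(\zeta)}=\sum_k\zeta^kK_k$ is holomorphic in $|\zeta t|<1$. Its symbol is $F(\zeta t,\zeta p,\zeta q,\zeta w)$. For the polynomials $\ell_i$ and $\bar\ell$, we claim that
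\begin{equation}\label{crude}
|K^{(\zeta)}|\le(1+|\zeta v|)^m\,e^{O(\epsilon m)}\qquad\mbox{if }|\zeta|\le2\mbox{ and }|\zeta t|\le\tfrac12 .
\end{equation}
Remove the terms $p^2$ and $q^2$ by the identity $e^{-u^2/2}=\bE e^{\mathrm{i}\Theta u}$, using independent standard normal variables $\Theta,\Theta'$. The symbol becomes $f(\zeta t)$ times an average of symbols as in Lemma 1, with $|\mu|\le3(\alpha+|\Theta|)$, $|\mu'|\le3(\alpha+|\Theta'|)$ and $\|H\|\le5\eta$. A polynomial $\phi$ of degree at most $J$ equals $U_{\lambda^2}\tilde\phi$, where $\|\tilde\phi\|\le\lambda^{-2J}\|\phi\|$. Composing with $U_{\lambda^2}$ multiplies $\mu,\mu'$ by $\lambda^2$ and $H$ by $\lambda^4$. Lemma 1 therefore gives $|K^{(\zeta)}|\le|f(\zeta t)|\lambda^{-4J}e^{O(\lambda^2\beta^2)}$, which implies (\ref{crude}).

It follows that, for both averages,
\begin{equation}\label{trunc}
\Big|\bE K^{\rm low}-\bE\big[K\,1\{|v|\le\tfrac12\}\big]\Big|\le3e^{-\delta^2m/4}.
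\end{equation}
Note that $|v|\le1/2$ implies $|t|\le1/4$. The difference thus has three parts, each at most $e^{-\delta^2m/4}$ when $\epsilon$ is small.
\begin{itemize}
\item The event $|t|>1/4$ has probability at most $e^{-\beta^2/3}$. For the code, it is the event $i=j$. On it, Cauchy's estimate at radius $1/2$ gives $|K^{\rm low}|\le2^{m}(1+\omega/m)^me^{O(\epsilon m)}=e^{O(\epsilon\beta^2)}$.
\item For $|t|\le1/4$, Cauchy's estimate at radius $1+\delta$ gives $|K-K^{\rm low}|\le(1+\delta)^{-\delta m}P(|v|)e^{O(\epsilon m)}$. Now apply (\ref{moment}).
\item For $|t|\le1/4$ and $|v|>1/2$, (\ref{crude}) with $\zeta=1$ gives $|K|\le(1+\delta/3)^{-m}P(|v|)e^{O(\epsilon m)}$. Again apply (\ref{moment}).
\end{itemize}

\noindent{\it Step 5: conclusion.}
Apply the Cauchy--Schwarz inequality in (\ref{kernel}), and use the symmetry between $i$ and $j$. Then (\ref{tangent}), (\ref{small}) and (\ref{shell}) give
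\[
\bE_c\big[K1\{|v|\le\tfrac12\}\big]\le\frac1{M^2}\sum_{i\ne j}e^{(h_*^2-h(t_{ij})^2)/2}\calA(\ell_i,e_{ij},t_{ij})
\le\frac{e^{o(n)}}M\Big(\frac{1-a^2b^2}{1-b^2}\Big)^{n/2}.
\]
For the radial polynomial $\bar\ell$, the two factors in the integral (\ref{kernel}) coincide, so $K\ge0$. Keeping only $|t-t_*|\le1/n$ and using (\ref{large}), we get
\[
\bE_u\big[K1\{|v|\le\tfrac12\}\big]\ge e^{-o(n)}(1-a^2b^2)^{n/2}.
\]
The right side is $e^{-O(\epsilon m)}$, which is exponentially larger than the error in (\ref{trunc}) when $\epsilon$ is small. So (\ref{psd}) yields $M\le e^{o(n)}(1-b^2)^{-n/2}$. \hfill$\Box$

\subsection{General correlations}

We now prove Theorem 3.

\medskip
\noindent{\it The case $b=b_R$.} Suppose that $\pi(\calC_n;a,b_R-3\Delta)$ does not tend to one. We may take $\Delta$ as small as we wish. For this part of the proof, redefine $b=b_R-\Delta$, so that $b<a$ and $(a,b)$ is admissible.

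Along a subsequence, a constant fraction of the codewords have $\max_{j\ne i}\ip{Y_a(x_i)}{x_j}<b-2\Delta$ with probability bounded away from zero. Keep only these codewords. The maximum is a $1$--Lipschitz function of $\Omega$. By L\'evy's inequality \cite{Ledoux}, such a function lies within any fixed distance of its median with probability tending to one. Hence, uniformly in $i$,
\begin{equation}\label{conc}
\Pr\Big\{\max_{j\ne i}\ip{Y_a(x_i)}{x_j}<b-\Delta\Big\}\to1 .
\end{equation}

We shall pass to a slice of the sphere in which the correlations are weak. Put
\[
\tau=\frac{b(a-b)}{1-b^2},\qquad b_1^2=\min\{b^2/4,\ c_1\tau\},\qquad a_1=b_1+\frac{\tau(1-b_1^2)}{b_1}.
\]
By (\ref{adm}), $\tau\le2c_0$ and $(\tau/b)^2\ln(2/b)<c_0^2$. Since $\tau\le a_1b_1\le2\tau$, we have $b_1/a_1\le c_1$ and
\[
a_1^2\ln\frac{a_1}{b_1}\le\frac{4\tau^2}{b_1^2}\ln\frac{2\tau}{b_1^2}\le\max\Big\{\frac{8c_0}{c_1}\ln\frac2{c_1},\ 32c_0^2\Big\}.
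\]
Choose $c_0$ so that the right side is at most $c_1$. Then Proposition 1 applies to $(a_1,b_1)$.

Define $g\in(0,b)$ by $I(g)+I(b_1)=I(b)$. Put $\theta=g/b$ and $d=\sqrt{(1-g^2)(1-\theta^2)}=b_1(1-g^2)/b$. Then
\begin{equation}\label{slice}
g\theta+db_1=b,\qquad g\theta+da_1=a .
\end{equation}
Let $V$ be a uniform unit vector, and let $\calL=\{i:|\ip V{x_i}-g|\le1/n\}$. For $i\in\calL$, let $\tilde x_i$ be the normalized projection of $x_i$ on $V^\perp$. Fix $i$, condition on $i\in\calL$, and set
\[
Y=\theta V+\sqrt{1-\theta^2}\;Y_{a_1}(\tilde x_i),
\]
where $Y_{a_1}(\tilde x_i)$ is formed inside $V^\perp$. For all $j\in\calL$,
\[
\ip Y{x_j}=g\theta+d\,\ip{Y_{a_1}(\tilde x_i)}{\tilde x_j}+o(1).
\]
In particular, $\ip Y{x_i}=a+o(1)$. The law of $Y$ is invariant under the rotations that fix $x_i$, so $Y$ can be coupled to $Y_a(x_i)$ within distance $o(1)$. By (\ref{conc}) and (\ref{slice}), with probability tending to one, $\ip{Y_{a_1}(\tilde x_i)}{\tilde x_j}<b_1$ for all other $j\in\calL$.

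Call $i\in\calL$ good if this event has conditional probability at least $1/2$ given $V$. By Markov's inequality, the expected number of good indices is $\doteq e^{n[R-I(g)]}$. For every $V$, the good $\tilde x_i$ form an $(a_1,b_1)$--separated code in $V^\perp$. Proposition 1 gives $R-I(g)\le I(b_1)$, that is, $R\le I(b)$. This contradicts $b<b_R$.

\medskip
\noindent{\it The case $b>b_R$.} Let $a'=ab/b_R$, and let
\[
u_{a,b}(t)=\frac{b-at}{\sqrt{(1-a^2)(1-t^2)}} .
\]
This function decreases in $t$. The event $\ip{Y_a(x_i)}{x_j}\ge b$ is the cap $\ip\Omega{e_{ij}}\ge u_{a,b}(t_{ij})$. We have the identity
\[
1-u_{a,b}(t)^2=\frac{1-b^2}{1-t^2}\Big[1-\frac{(t-ab)^2}{(1-a^2)(1-b^2)}\Big].
\]
Since $a'b_R=ab$ and $b_R<b\le a<a'$, we also have $(1-a^2)(1-b^2)\ge(1-a'^2)(1-b_R^2)$. Therefore, whenever $|u_{a',b_R}(t)|<1$,
\begin{equation}\label{ratio}
I(u_{a,b}(t))-I(u_{a',b_R}(t))\le I(b)-R .
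\end{equation}

By the first case, $\pi(\calC_n;a',b_R-\Delta_n)\ge1/2$ for some $\Delta_n\to0$. Divide $[-1,1]$ into $n$ equal intervals. For one of them, the probability remains at least $1/(2n)$ when only competitors with $t_{ij}$ in that interval are counted. It suffices to treat subsequences along which this interval converges to a point $t$.

Suppose that $t>t_0=b_R/a'$. At least a fraction $1/(2n)$ of the codewords then have a competitor with $t_{ij}\ge t_0$. Its cap alone has measure at least $e^{-nI(u_{a,b}(t_0))-o(n)}$. Since $u_{a',b_R}(t_0)=0$, (\ref{ratio}) finishes the proof.

Suppose instead that $t\le t_0$. Then $u'=u_{a',b_R}(t)$ and $u=u_{a,b}(t)$ are nonnegative, and the union bound shows that $t>-1$ and $u'<1$. On average over $i$, the caps $\ip\Omega{e_{ij}}\ge u'-o(1)$ of the selected competitors cover a measure of at least $1/(2n)$. For caps with fixed centers and a common radius, the measure of the union divided by the measure of one cap is nonincreasing in the radius. This holds because each Voronoi cell is star--shaped about its center. So the caps $\ip\Omega{e_{ij}}\ge u$ cover, on average, a measure of at least
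\[
e^{-o(n)}\min\{1,\ e^{-n[I(u)-I(u')]}\}.
\]
On these caps $\ip{Y_a(x_i)}{x_j}\ge b-o(1)$, and (\ref{ratio}) again finishes the proof. \hfill$\Box$

\section*{Appendix}

{\it Proof of Lemma 1.} The map $\phi(z)\mapsto\phi((z_1+z_2)/\sqrt2)$ is an isometry that takes $\chi_\xi$ to $\chi_{\xi/\sqrt2}(z_1)\chi_{\xi/\sqrt2}(z_2)$. Integrate in $z_2$ against $\chi_{\sqrt2\mu}$, whose norm is $e^{|\mu|^2}$. This shows that the map $\chi_\xi\mapsto e^{\ip\mu\xi}\chi_{\xi/\sqrt2}$ has norm at most $e^{|\mu|^2}$. Apply this map, and the corresponding one for $\mu'$, to the two arguments of the form with symbol $e^{\ip\xi{2H\xi'}}$. The result is $B$. That form acts on the components of degree $k$ by $(2H)^{\otimes k}$, so its norm is at most one. \hfill$\Box$

\medskip
\noindent{\it Proof of Lemma 2.} Let $B_j$ be the contraction $\phi\mapsto(\phi^{e_j,h})_{h\in\calI_j}$. Let $\Pi_k$ be the projection on degree $k$, and let $\Pi=\sum_{k>J}\Pi_k$. The best constant in the lemma is the norm of the block operator $(B_j\Pi B_l^*)_{j,l}$. Its diagonal blocks have norm at most one.

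Let $j\ne l$. The operator $B_j\Pi_kB_l^*$ has an integral kernel in $(h,h')$, with respect to $\gamma$, whose values are operators from $L^2(e_l^\perp)$ to $L^2(e_j^\perp)$. Put $u=h+\mathrm{i}\Theta$ and $u'=h'+\mathrm{i}\Theta'$, with $\Theta,\Theta'$ independent and standard normal. For polynomials $\phi$ and $\xi\perp e_j$,
\[
\int\phi^{e_j,h}\chi_\xi\,d\gamma=\bE\int\phi\,\chi_{ue_j+\sqrt\eta\xi}\,d\gamma ,
\]
as one checks on the generating function. So the value of the kernel at $(h,h')$ has as its symbol the coefficient of $\zeta^k$ in
\[
\bE\exp\{\zeta\ip{ue_j+\sqrt\eta\,\xi}{u'e_l+\sqrt\eta\,\xi'}\}.
\]
For $|\zeta|=2$ and fixed $\Theta,\Theta'$, Lemma 1 bounds the norm of the corresponding form by
\[
\exp\{6\eta|u||u'|+4\eta(|u|^2+|u'|^2)\}\le e^{7\eta(|u|^2+|u'|^2)}.
\]
Apply Cauchy's estimate and average over $\Theta,\Theta'$. The kernel then has norm at most $2^{1-k}e^{7\eta(h^2+h'^2)}$. Hence $\|B_j\Pi_kB_l^*\|\le2^{1-k}\sqrt{w_jw_l}$, and so $\|B_j\Pi B_l^*\|\le2^{1-J}\sqrt{w_jw_l}$. The matrix $(\sqrt{w_jw_l})$ has norm $\sum_jw_j$. \hfill$\Box$

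\medskip
\noindent{\it Proof of Lemma 3.} Define $Q_k$ like $W_k$, with $\Phi$ in place of $e^\Phi$. Both matrices are real and symmetric, and $Q_1\succeq\frac12{\rm Id}$. By Cauchy's estimate, the entries of $Q_d$ are at most $d!\,m(4/m)^d$ in modulus. Hence $\|Q_d\|\le d!\,m(8/m)^d$.

For $\calS\subseteq\{1,\dots,k\}$, let $W_\calS$ act as $W_{|\calS|}$ on the factors of $(\mathbb{R}^2)^{\otimes k}$ indexed by $\calS$, and as the identity on the others. Define $Q_\calS$ in the same way. For $i\in\calS$, Leibniz's rule gives
\[
W_\calS=\sum_{\calB:\ i\in\calB\subseteq\calS}Q_\calB W_{\calS\setminus\calB},
\]
and the two operators in each term act on disjoint factors.

We prove by induction on $|\calS|$ that $W_\calS\succeq\frac14W_{\calS\setminus\{i\}}\succeq0$. The term $\calB=\{i\}$ is at least $\frac12W_{\calS\setminus\{i\}}$. If $|\calB|=d\ge2$, the induction hypothesis gives
\[
Q_\calB W_{\calS\setminus\calB}\succeq-\|Q_d\|\,W_{\calS\setminus\calB}\succeq-4^{d-1}\|Q_d\|\,W_{\calS\setminus\{i\}} .
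\]
The induction closes because
\[
\sum_{d\ge2}\binom{k-1}{d-1}4^{d-1}\|Q_d\|\le8\sum_{d\ge2}d\,(32\delta)^{d-1}<\tfrac14 .\qquad\Box
\]

\noindent{\it The ranges in Theorems 1 and 2.} First let $S\le c$. Then $ab\le S$, $a_S\le\sqrt S$ and $R\le b_R^2\le1/2$. For the pair $(ab/b_R,b_R)$, the left side of (\ref{adm}) is at most $2SR^{-1/2}[\ln(2/\sqrt R)]^{1/2}$. This is $O(\sqrt c)$ when $R\ge c^{-1}S^2\ln(1/S)$. For the pair $(a_S,b_R)$, it is at most $2[S\ln(2/\sqrt R)]^{1/2}$. This is $O(\sqrt c)$ when $R\ge e^{-c/S}$.

Next let $S$ be arbitrary, $R\ge R_{\rm cr}$ and $b=b_R$. By (\ref{param}), $r\ge\max\{1,b\sqrt S\}$. At $T=0$ we have $\rho=(1-b^2)r\sqrt S/b-1$. This decreases in $b$, and so is at most one. It follows that $b\ge\min\{\frac12,\frac38\sqrt S\}$, and hence that $r\ge\sqrt S/2$ for every $T$. Differentiating (\ref{param}) shows that $\partial\rho/\partial a$ has the sign of $a\sqrt S-(1+a^2)r\le0$. Thus $\rho\le1$ for every $T$, and $b=b_R$ is indeed the choice made in (\ref{E1}). Moreover,
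\[
\frac{a-b}{1-b^2}\le\frac{T(1+S)}{r\sqrt S}.
\]
If $S\ge1$, this is at most $6T$, and $b\ge3/8$. If $S<1$, the left side of (\ref{adm}) is at most $2TS^{-1/2}[\ln(6/\sqrt S)]^{1/2}$, where $T\le\min\{c,S\}\le c^{1/4}S^{3/4}$. In both cases (\ref{adm}) holds when $c$ is small. Taking $T=E_f(R)$, for which $a=a_S$, gives the remaining case of Theorem 2.

\end{document}
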